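\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,enumerate}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Av}{\mathbb E}
\newcommand{\Mat}{\mathrm M}
\newcommand{\Exact}{\operatorname{Exact}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cp}{\mathcal P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bk}{\mathbf k}
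\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bzero}{\mathbf 0}
\newcommand{\bta}{\bm\theta}
\newcommand{\bde}{\bm\delta}
\newcommand{\fdim}{\dim_{\rm F}}
\newcommand{\fcdim}{\dim_{\rm FC}}

\begin{document}

\title[Fourier dimensions of exact approximation sets]
{Fourier dimension and compact Fourier dimension of exact approximation sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Fourier dimension of the set of exactly $\psi$-approximable $m\times n$ matrices, with an arbitrary shift, whenever $\sum q^{n-1}\psi(q)^m$ converges. The critical exponent is included, and $\psi$ need not be monotonic unless $m=n=1$. For non-increasing $\psi$ of lower order $\tau_\psi$, we prove that the compact Fourier dimension also equals $2n/(1+\tau_\psi)$ if
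\[
n\ge2,\ \ \tau_\psi\ge\max\Big\{\frac{n+2}m,\frac1{n-1}\Big\},\qquad\text{or}\qquad n=1,\ \ m\ge2,\ \ \tau_\psi\ge\frac2{m-1}.
\]
For $m=n=1$ we give a lower bound for it which holds for every shift and every $\tau_\psi>1$.
\end{abstract}

\maketitle

\section{Introduction}

Write $|\cdot|$ for the supremum norm and $\|\cdot\|$ for the corresponding distance to the integer lattice. Given $\bta\in\R^m$ and $\Psi:\Z^n\setminus\{\bzero\}\to[0,\infty)$, let
\[
W_{m,n}(\Psi,\bta)=\big\{A\in\Mat_{m,n}(\R):\|A\bq-\bta\|\le\Psi(\bq)\text{ for infinitely many }\bq\in\Z^n\setminus\{\bzero\}\big\}.
\]
In the classical case $\Psi(\bq)=\psi(|\bq|)$ we write $\psi$ in place of $\Psi$. Two exponents will be used:
\[
s_\Psi=\inf\Big\{s>0:\sum_{\bq\ne\bzero}\Big(\frac{\Psi(\bq)}{|\bq|}\Big)^s<\infty\Big\},\qquad
\tau_\psi=\liminf_{q\to\infty}\frac{-\log\psi(q)}{\log q}.
\]
If $\psi$ is non-increasing, then $s_\psi=n/(1+\tau_\psi)$. We measure the size of sets by the decay of Fourier transforms, in the terminology of Ekstr\"om, Persson and Schmeling \cite{EPS}.

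\begin{definition}
The \emph{Fourier dimension} $\fdim E$ of a Borel set $E\subset\R^d$ is the supremum of those $s\in[0,d]$ for which some probability measure $\mu$ with $\mu(E)=1$ satisfies $|\widehat\mu(\xi)|\ll(1+|\xi|)^{-s/2}$. The \emph{compact Fourier dimension} $\fcdim E$ is obtained by requiring that $\supp\mu$ be a compact subset of $E$. Both are $0$ for the empty set.
\end{definition}

One always has $\fcdim E\le\fdim E\le\dim_{\rm H}E$. Kaufman \cite{Kaufman} proved that the three dimensions agree for $W_{1,1}(q^{-\tau},0)$, $\tau>1$. Following work of Hambrook and Yu \cite{HamY}, Cai and Hambrook \cite{CaiH} showed that $\fcdim W_{m,n}(\Psi,\bta)=2s_\Psi$ for every $\Psi$ with
\begin{equation}\label{conv}
\sum_{\bq\ne\bzero}\Psi(\bq)^m<\infty .
\end{equation}

Our subject is the smaller set
\[
\Exact_{m,n}(\Psi,\bta)=W_{m,n}(\Psi,\bta)\setminus\bigcup_{0<c<1}W_{m,n}(c\Psi,\bta),
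\]
which goes back to Jarn\'ik \cite{Jarnik}. For non-increasing $\psi$, its Hausdorff dimension was studied by Bugeaud \cite{Bug}, Bugeaud and Moreira \cite{BugM}, Bandi and de Saxc\'e \cite{BanS}, and He, Li and Wang \cite{HLW}.

Fraser and Wheeler obtained the first results on Fourier decay, for $m=n=1$. When $-\log\psi(q)/\log q$ tends to a limit $\tau>(1+\sqrt5)/2$, they proved in \cite{FraW} that
\begin{equation}\label{FW}
\fcdim\Exact_{1,1}(\psi,0)\ge\frac2{1+\tau}\Big(1-\frac{\tau}{\tau^2-1}\Big).
\end{equation}
They also gave a weaker bound for irrational non-Liouville shifts and large $\tau$, and in \cite{FraW1} they proved positivity for smaller $\tau$ in the homogeneous case. The only sharp result known to us is the recent theorem of He, Li and Wang \cite{HLWF}:
\begin{equation}\label{HLW}
\fdim\Exact_{m,n}(\psi,\bta)=\frac{2n}{1+\tau_\psi}\qquad\text{if $\psi$ is non-increasing and }\tau_\psi>\frac nm .
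\end{equation}
Their measures give full mass to the exact set, but their supports are only shown to lie in $W_{m,n}(\psi,\bta)$. So \eqref{HLW} gives no lower bound for $\fcdim$.

We strengthen \eqref{HLW} in two directions. The first replaces its hypotheses by \eqref{conv}.

\begin{theorem}\label{t1}
Let $m,n\ge1$, $\bta\in\R^m$, and let $\Psi$ satisfy \eqref{conv}. If $m=1$, assume also that one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $\sup_{\bv\in\Z^n\setminus\{\bzero\}}\sum_{u\in\Z\setminus\{0\}}\Psi(u\bv)^{1-c_0}<\infty$ for some $0<c_0<1$;
\item $n=1$ and $\Psi(q)=\psi(|q|)$ with $\psi$ non-increasing.
\end{enumerate}
Then
\[
\fdim\Exact_{m,n}(\Psi,\bta)=\fdim W_{m,n}(\Psi,\bta)=2s_\Psi .
\]
\end{theorem}

If $m=1$, $n\ge2$ and $\Psi(\bq)=\psi(|\bq|)$, then (a) follows from \eqref{conv}, because $\sum\psi(q)^{2/3}\le(\sum q\psi(q))^{2/3}(\sum q^{-2})^{1/3}$. This gives the following.

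\begin{corollary}
Let $\bta\in\R^m$ and let $\psi:\N\to[0,\infty)$ satisfy $\sum q^{n-1}\psi(q)^m<\infty$.
\begin{enumerate}[\upshape(1)]
\item If $mn>1$, then $\fdim\Exact_{m,n}(\psi,\bta)=2s_\psi$, with no further assumption on $\psi$.
\item If $\psi$ is non-increasing, then $\fdim\Exact_{m,n}(\psi,\bta)=2n/(1+\tau_\psi)$ for all $m,n\ge1$, also when $\tau_\psi=n/m$.
\end{enumerate}
\end{corollary}

The second direction concerns measures whose support lies inside the exact set. For $mn>1$ put
\[
\tau_0(m,n)=\max\Big\{\frac{n+2}m,\frac1{n-1}\Big\}\quad(n\ge2),\qquad \tau_0(m,1)=\frac2{m-1}.
\]

\begin{theorem}\label{t2}
Let $\bta\in\R^m$ and let $\psi:\N\to(0,\infty)$ be non-increasing.
\begin{enumerate}[\upshape(1)]
\item If $mn>1$ and $\tau_\psi\ge\tau_0(m,n)$, then
\[
\fcdim\Exact_{m,n}(\psi,\bta)=\frac{2n}{1+\tau_\psi}.
\]
\item If $m=n=1$ and $\tau_\psi>1$, then
\[
\fcdim\Exact_{1,1}(\psi,\theta)\ge\frac{2}{1+\tau_\psi}\Big(1-\frac1{\tau_\psi}\Big).
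\]
\end{enumerate}
\end{theorem}

To our knowledge, (1) gives the first non-zero exact values of $\fcdim$ for these sets. When $m\le(n+2)(n-1)$, it covers the range in \eqref{HLW} apart from an interval of length $2/m$. Part (2) improves \eqref{FW} and needs no Diophantine condition on the shift.

\begin{remark}
One expects $\fcdim\Exact_{m,n}(\Psi,\bta)=2s_\Psi$ under \eqref{conv} alone. We do not prove this. In particular, we leave open the value of $\fcdim$ for $\tau_\psi<\tau_0(m,n)$ and for $m=n=1$, and whether the extra assumption for $m=1$ in Theorem~\ref{t1} can be removed. Condition \eqref{conv} cannot simply be dropped, since $\Exact_{m,n}(2q^{-n/m},\bzero)$ is empty by Dirichlet's theorem.
\end{remark}

\begin{remark}
For Theorem~\ref{t1} we keep the scheme of \cite{HLWF}, in which a product measure of Kaufman's type is shown to give little mass to the sets that must be avoided. Without monotonicity, prime denominators are not available, and neighbourhoods with different denominators may share their centres. We separate them by combining Catlin's passage to an extremal multiple \cite{Catlin} with shift-reduced fractions, as used by Schmidt \cite{Schmidt} and by Chow and Technau \cite{ChowT}.

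For Theorem~\ref{t2} all the unwanted neighbourhoods must be removed. The resulting loss of cancellation is the obstacle pointed out in \cite{HLWF}. Our main tool is Lemma~\ref{subspace}, which applies Buchstab's sieve identity along a flag of rational subspaces and gains a power at each step.
\end{remark}

\subsection{Organization}
Section~\ref{s:pre} contains elementary estimates and the upper bound in both theorems. Sections~\ref{s:aux1} and~\ref{s:aux2} give the single-scale estimates for Theorems~\ref{t1} and~\ref{t2}, respectively. The measures are built in Section~\ref{s:con}.

\section{Preliminaries}\label{s:pre}

\subsection{Notation}
Constants implied by $\ll$ and $O(\cdot)$ may depend on $m,n,\Psi,\bta$ and on fixed parameters such as $\alpha,\ve,\eta$. They never depend on scales, integer vectors, subspaces or frequencies. Changing finitely many values, we assume $\Psi\le1/4$.

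All sets are periodic, so we work on $\Mat_{m,n}(\T)$ with its Haar probability measure. For a function or measure $g$ on this torus, put
\[
[g]_\alpha=\sup_{\xi\in\Z^{m\times n}}(1+|\xi|)^\alpha|\widehat g(\xi)|.
\]
Decay on $\Mat_{m,n}(\R)$ passes to the torus by projection. Conversely, a periodic measure with $[\mu]_\alpha<\infty$, multiplied by a smooth compactly supported function, has Fourier transform $O((1+|\xi|)^{-\alpha})$ at all real frequencies. So both dimensions can be computed on the torus.

For $\bb\in\Z^n\setminus\{\bzero\}$ and $0<\eta<1$, let $r(\bb)=\Psi(\bb)/|\bb|$ and
\[
E(\bb)=\{A:\|A\bb-\bta\|\le\Psi(\bb)\},\quad D_\eta(\bb)=\{A:\|A\bb-\bta\|<\eta\Psi(\bb)\},\quad U_\eta(T)=\bigcup_{|\bb|>T}D_\eta(\bb).
\]
As in \cite{HLWF}, the open sets $D_\eta(\bb)$ are called \emph{dangerous}. If $V\subset\R^n$ is a rational subspace and $\bb\notin V$, then $A\bb$ is uniformly distributed in $\T^m$ and independent of $(A\bv)_{\bv\in V\cap\Z^n}$, by orthogonality of characters.

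Fix a smooth probability density $\varphi$ supported in $(0,1)^m$. For a cube $I\subset\R^m$, let $\varphi_I$ be the probability density obtained by translating and dilating $\varphi$ to $I$. We also view $\varphi_I$ as a density on $\T^m$.

\subsection{Regular scales}
We need a small refinement of \cite[Lemma 2.1]{HLW}.

\begin{lemma}\label{regular}
Let $\psi$ be non-increasing with $0<\tau=\tau_\psi<\infty$, and let $0<\ve<\min\{\tau,1/4\}$. There are arbitrarily large powers of two $M$, called regular scales, such that
\begin{equation}\label{reg}
\psi(M)\ge M^{-\tau-\ve},\qquad \psi(h)\le2^{1+\tau}\psi(M)(M/h)^{\tau-\ve}\quad\text{for all }h\ge M/2.
\end{equation}
\end{lemma}

\begin{proof}
The numbers $a_j=2^{j(\tau-\ve)}\psi(2^j)$ tend to $0$, and $a_j\ge2^{-2\ve j}$ infinitely often. So there are arbitrarily large $j$ with $a_j=\max_{i\ge j}a_i\ge2^{-2\ve j}$. If $a_{j-1}>2a_j$, then $j-1$ has the same property, and we pass to it. Since $(a_j)$ is bounded, this stops after at most $2\ve j+O(1)$ steps. The final index $j'$ satisfies $a_i\le2a_{j'}$ for all $i\ge j'-1$, and $M=2^{j'}$ works by monotonicity.
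\end{proof}

For $n=1$, let $\cp_M$ be the set of primes in $(M/2,M]$. For $n\ge2$, let $\cp_M$ consist of the vectors $\bq=(\bu,p)$, with $p$ such a prime and $\bu\in\{0,\dots,p-1\}^{n-1}$, for which
\[
\|j\bu/p\|>\tfrac14p^{-1/(n-1)}\qquad(1\le j<p).
\]
These vectors are primitive and $|\bq|=p$. There are at most $\frac34p^{n-2}$ non-zero $\bw\in\Z^{n-1}$ with $|\bw|\le\frac14p^{1-1/(n-1)}$, so at most $1+\frac34p^{n-1}$ vectors $\bu$ are excluded. Hence $\#\cp_M\gg M^n/\log M$ for all $n$. We write $\Av_\bq$ for the average over $\cp_M$. For $n\ge2$ and $\bb=(\bb',j)$ one has $\dist(\bb,\R\bq)\ge\frac12|\bb'-j\bu/p|$, and therefore
\begin{equation}\label{sep}
\dist(\bb,\R\bq)\gg M^{-1/(n-1)}\qquad(\bq\in\cp_M,\ \bb\in\Z^n\setminus\Z\bq).
\end{equation}

\subsection{Measure estimates}
The first lemma is the argument of \cite{HamY,CaiH}.

\begin{lemma}\label{upper}
For a probability measure $\nu$, an integer vector $\bb\ne\bzero$ and $0<\rho\le1/4$,
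\begin{equation}\label{fejer}
\nu\{A:\|A\bb-\bta\|\le\rho\}\ll\rho^m\sum_{\bk\in\Z^m,\ |\bk|\le1/\rho}|\widehat\nu(\bk\bb^\top)|.
\end{equation}
Under \eqref{conv}, we have $s_\Psi\le mn/(m+n)$ and $\fdim W_{m,n}(\Psi,\bta)\le2s_\Psi$.
\end{lemma}

\begin{proof}
For \eqref{fejer}, majorize the indicator of $[-\rho,\rho]^m$ by $O(\rho^m)$ times a product of Fej\'er kernels. Next, \eqref{conv} gives $\#\{\bb:r(\bb)\ge r\}\ll H^n+(rH)^{-m}$ for all $H\ge1$, and $H=r^{-m/(m+n)}$ yields the bound on $s_\Psi$.

If $[\nu]_\alpha<\infty$ with $0<\alpha<m$, the right side of \eqref{fejer} is $O(\rho^m+(\rho/|\bb|)^\alpha)$. So $\nu(E(\bb))\ll\Psi(\bb)^m+r(\bb)^\alpha$, also when $\Psi(\bb)=0$. For $s_\Psi<\alpha<m$, the Borel--Cantelli lemma gives $\nu(W_{m,n}(\Psi,\bta))=0$.
\end{proof}

\begin{lemma}\label{overlap}
Let $t\ge1$ and $u\ne0$ be integers, $t'=t/\gcd(t,u)$ and $\rho>0$. Let $\bc$ be uniformly distributed on a coset of $t^{-1}\Z^m/\Z^m$, and consider the event $\|u(\bc+\bz)-\bta\|\le|u|\rho$.
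\begin{enumerate}[\upshape(1)]
\item For fixed $\bz$, its probability is $\ll(|u|\rho)^m+t'^{-m}$.
\item If $\bz$ is independent of $\bc$ and has density $\varphi_I$, where $I$ has side $\ell$, its probability is $\ll(|u|\rho)^m+t'^{-m}\min\{1,\rho/\ell\}^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (2) we may take $\bz$ uniform on $I$. The coordinates are then independent, so let $m=1$. The point $u\bc$ is uniform on a coset of $t'^{-1}\Z/\Z$, which gives (1). In (2), $u\bz$ is uniform on an interval of length $|u|\ell$, so $u(\bc+\bz)$ has density at most $1+(t'|u|\ell)^{-1}$ on $\T$. Together with (1), this gives (2).
\end{proof}

For $\psi$ as in Lemma~\ref{regular}, a regular scale $M$, $\bq\in\cp_M$ and $0<\kappa\le1/3$, define
\begin{equation}\label{hq}
h_\bq(A)=\varphi_I(A\bq-\bta),\qquad I=\psi(|\bq|)\,[1-\kappa,1]^m.
\end{equation}
This is a probability density supported in $E(\bq)$, with spectrum in $\{\bk\bq^\top:\bk\in\Z^m\}$. The argument for part (1) below is taken from \cite[Section 3]{HLW}.

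\begin{lemma}\label{multiples}
The following hold, with implied constants independent of $\kappa$.
\begin{enumerate}[\upshape(1)]
\item If $M$ is large in terms of $L$, then $h_\bq$ vanishes on $D_{1-\kappa}(\pm\bq)$ and on $E(u\bq)$ for $2\le|u|\le L$.
\item For $u\ne0$, $\ \int_{E(u\bq)}h_\bq\ll\psi(|u\bq|)^m+\kappa^{-m}|u|^{-m(1+\tau-\ve)}$.
\item If $n=1$ and $q\nmid b$, then $\int_{E(b)}h_q\ll\psi(|b|)^m+(\kappa M)^{-m}\min\{1,M/|b|\}^{m(1+\tau-\ve)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A\bq-\bta\equiv\bz\in I$, then $uA\bq-\bta\equiv u\bz+(u-1)\bta$. For fixed $u$ and large $M$, the norm of this point is either bounded away from $0$ or equal to $|u||\bz|\ge|u|(1-\kappa)\psi(|\bq|)$. This proves (1). The other two parts follow from \eqref{reg} and Lemma~\ref{overlap}(2), applied to the variable $A\bq$ with $t=1$ and to the variable $A$ with $t=q$.
\end{proof}

Finally, let $m=n=1$, $q\in\cp_M$ and $q\nmid b$. If the interval of $E(q)$ centred at $(p+\theta)/q$ meets the interval of $E(b)$ centred at $(p'+\theta)/b$, then $k=b-q$ and $l=bp-qp'$ satisfy
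\begin{equation}\label{meet}
|l+k\theta|\le|b|\psi(q)+q\psi(|b|),\qquad q\nmid k,\qquad l\equiv kp\pmod q.
\end{equation}

\section{Auxiliary estimates for Theorem \ref{t1}}\label{s:aux1}

\begin{proposition}\label{p1}
Under the hypotheses of Theorem~\ref{t1}, let $0<\alpha<s_\Psi$ and $2/3\le\eta<1$. There are smooth probability densities $f_1,f_2,\dots$ on $\Mat_{m,n}(\T)$ such that
\begin{enumerate}[\upshape(1)]
\item $\supp f_i\subset\bigcup_{|\bq|\ge i}E(\bq)$;
\item $[f_i-1]_\alpha\to0$;
\item $\limsup_{i\to\infty}\int_{U_\eta(T)}f_i\ll\sum_{|\bb|>T}\Psi(\bb)^m$, uniformly in $T$.
\end{enumerate}
\end{proposition}

Until Section~\ref{ss:mono} we assume that $m\ge2$ or that (a) holds.

\subsection{Choice of denominators}
Put $s=s_\Psi$. Let $\lambda>0$ be small in terms of $m,s,\alpha,c_0$, and let $\ve=\lambda^4$. Define
\[
\sigma=\inf\Big\{x>0:\sum_\bb|\bb|^{\lambda^2}r(\bb)^x<\infty\Big\}.
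\]
Since $|\bb|\le1/r(\bb)$, we have $s\le\sigma\le s+\lambda^2<m-2\ve$.

Call $\bq$ \emph{maximal} if $r(\bq)>0$ and $r(j\bq)\le r(\bq)$ for all integers $j\ne0$. Every $\bb$ with $r(\bb)>0$ has a maximal multiple $\bq$ with $r(\bq)\ge r(\bb)$. By the divisor bound, each $\bq$ arises from $O(r(\bq)^{-\ve/2})$ vectors $\bb$. Hence the sum of $|\bq|^{\lambda^2}r(\bq)^{\sigma-\ve}$ over maximal $\bq$ diverges. Splitting it dyadically, we find arbitrarily small $r$, and $1\le M\le1/r$, such that
\[
\cq=\{\bq\text{ maximal}:M\le|\bq|<2M,\ r\le r(\bq)<2r\}
\]
has cardinality
\begin{equation}\label{N}
N\ge M^{-\lambda^2}r^{-\sigma+2\ve}\ge r^{-s+2\lambda^2}.
\end{equation}
We let $r\to0$ through these values; then $M\to\infty$. By \eqref{conv}, $N(Mr)^m\ll1$, and so
\begin{equation}\label{smallpsi}
\Psi(\bq)\ll r^{s/(2m)}\qquad(\bq\in\cq).
\end{equation}
By Dirichlet's theorem we can write, with $\ba\in\Z^m$ and $B\in\N$,
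\begin{equation}\label{dirichlet}
\bta=\frac{\ba}{B}+\bde,\qquad B\le r^{-3m\lambda},\qquad|B\bde|\le r^{3\lambda},\qquad\gcd(\ba,B)=1.
\end{equation}

\subsection{Single-scale function}
Write $\bq\in\cq$ as $t\bv$ with $t\ge1$ and $\bv$ primitive. For $u\ne0$ put
\[
\rho_u=\frac{\Psi(u\bv)}{|u|}=|\bv|\,r(u\bv),\qquad C_u=\frac1u\Big(\Z^m+\frac\ba B\Big).
\]
In the variable $A\bv$, the set $E(u\bv)$ is the union of the cubes of radius $\rho_u$ centred at the points of $C_u+\bde/u$.

Let $C_t^*$ be the set of points of $C_t$ whose order in $\T^m$ is exactly $Bt$. These are the points $(B\bp+\ba)/(Bt)$ such that no prime dividing $t$ but not $B$ divides the vector $B\bp+\ba$. Their proportion in $C_t/\Z^m$ is at least $\prod_{p\mid t}(1-p^{-m})$. This is $\gg1$ if $m\ge2$, and $\gg r^\ve$ if $m=1$.

Choose a sign $\varsigma$ with $\varsigma\delta_1\ge0$, and let
\[
I_\bq=\bde/t+\varsigma\,[\eta\rho_t,\rho_t]^m.
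\]
Let $\Phi_\bq$ be the density on $\T^m$ of $\bc+\bz$, where $\bc$ is uniform on $C_t^*/\Z^m$ and $\bz$ is independent of $\bc$ with density $\varphi_{I_\bq}$. Define
\[
f_\bq(A)=\Phi_\bq(A\bv),\qquad f=\frac1N\sum_{\bq\in\cq}f_\bq .
\]
Each $f_\bq$ is a smooth probability density supported in $E(\bq)$.

\begin{lemma}\label{fourier1}
We have $[f-1]_\alpha\to0$, and $|\widehat f(\xi)|\ll r^{s/2}$ for $\xi\ne0$.
\end{lemma}

\begin{proof}
The coefficient $\widehat{f_\bq}(\xi)$ vanishes unless $\xi=\bk\bv^\top$, and $\xi\ne0$ determines $(\bk,\bv)$ up to sign. By the Chinese remainder theorem, the modulus of the average of $e^{-2\pi i\bk\cdot\bc}$ is a product over the prime powers $p^e\,\|\,t$. Each factor is an average over $(\Z/p^e\Z)^m$ with at most one class modulo $p$ removed. It vanishes unless $p^{e-1}\mid\bk$, and it is at most $1/(p-1)$ unless $p^e\mid\bk$. Since $\rho_t|\bk|=r(\bq)|\xi|$, we obtain
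\[
|\widehat{f_\bq}(\xi)|\ll\frac{(1+r|\xi|)^{-m}}{\phi(t/\gcd(t,\bk))},
\]
where $\phi$ is Euler's function. Sum over $t\le2/r$, using the divisor bound for $\gcd(t,\bk)$ and $\sum_{j\le x}1/\phi(j)\ll\log x$. This gives
\[
|\widehat f(\xi)|\ll N^{-1}|\xi|^\ve\log(1/r)\,(1+r|\xi|)^{-m}.
\]
Both claims follow from \eqref{N}.
\end{proof}

\begin{lemma}\label{centres}
If $\bc\in C_t^*$, $\bz\in I_\bq$, $\bc'\in C_u$ and $|\bc+\bz-\bc'-\bde/u|<\eta\rho_u$, then $\bc'\ne\bc$.
\end{lemma}

\begin{proof}
Suppose $\bc'=\bc$. Then $(u-t)\bc\in\Z^m$, so $t\mid u$. Thus $1/u\le1/t$, and $\rho_u\le\rho_t$ by maximality. It follows that $\varsigma(z_1-\delta_1/u)\ge\eta\rho_t+|\delta_1|(1/t-1/u)\ge\eta\rho_u$, a contradiction.
\end{proof}

\subsection{Key estimate}
It remains to prove that
\begin{equation}\label{key1}
\sum_{|\bb|>T}\int_{D_\eta(\bb)}f\ll\sum_{|\bb|>T}\Psi(\bb)^m+o(1)\qquad(r\to0).
\end{equation}

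\emph{Step 1: reduction to parallel vectors.} There are $O(r^{-s/4})$ vectors with $\Psi(\bb)\ge r^{s/(4m)}$. By \eqref{fejer} and Lemma~\ref{fourier1}, each contributes $O(\Psi(\bb)^m+r^{s/2})$, which is acceptable. From now on we consider only $\bb$ with $0<\Psi(\bb)<r^{s/(4m)}$. If $m=1$, then (a) shows that for these $\bb$, uniformly in $\bv$,
\begin{equation}\label{line}
\sum_{\bb\in\Z\bv}\Psi(\bb)\ll r^{c_0s/4}.
\end{equation}

If $\bb$ is not parallel to $\bq=t\bv$, then $\int_{D_\eta(\bb)}f_\bq\ll\Psi(\bb)^m$ by independence. If $\bb=u\bv$, write $t=gt'$ and $u=gu'$ with $g=\gcd(t,u)$. Lemma~\ref{overlap}(2) gives
\[
\int_{D_\eta(\bb)}f_\bq\ll\frac{t^m}{\#(C_t^*/\Z^m)}\big(\Psi(\bb)^m+J(\bq,\bb)\big),\qquad J(\bq,\bb)=t'^{-m}\min\{1,\rho_u/\rho_t\}^m.
\]
The terms $\Psi(\bb)^m$ are acceptable; for $m=1$ this uses \eqref{line}. So it suffices to show that
\begin{equation}\label{Jsum}
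N^{-1}\sum J(\bq,\bb)=o(r^\ve),
\end{equation}
where the sum runs over the parallel pairs with $\int_{D_\eta(\bb)}f_\bq>0$.

\emph{Step 2: removing large $|\bb|$ and large $r(\bb)$.} Fix $\bb$ and put $x=r(\bb)/r\ge\rho_u/\rho_t$. There are two choices of $\bv$ and $O(r(\bb)^{-\ve})$ choices of $g$, and $t'\le2/r$. Hence
\[
\sum_\bq J(\bq,\bb)\le\min\{1,x\}^m\sum_\bq\frac1{t'}\ll w(\bb):=(r\,r(\bb))^{-\ve}\min\{1,x\}^m.
\]
We have $w(\bb)\le r^{-2\ve}x^{\sigma+\ve}\min\{1,x^{-s}\}$. So by \eqref{N},
\[
\frac{w(\bb)}N\le r^{-5\ve}\Big(\frac M{|\bb|}\Big)^{\lambda^2}\min\{1,x^{-s}\}\cdot|\bb|^{\lambda^2}r(\bb)^{\sigma+\ve}.
\]
The series $\sum|\bb|^{\lambda^2}r(\bb)^{\sigma+\ve}$ converges, and therefore
\begin{equation}\label{wsum}
N^{-1}\sum_\bb w(\bb)\ll r^{-\lambda^2-5\ve}.
\end{equation}
Moreover, the $\bb$ with $|\bb|\ge Mr^{-\lambda}$ contribute $O(r^{\lambda^3-5\ve})$, and those with $x\ge r^{-\lambda}$ contribute $O(r^{s\lambda-\lambda^2-5\ve})$. Both amounts are $o(r^\ve)$. Thus we may assume
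\begin{equation}\label{remaining}
|u'|\le r^{-\lambda}t',\qquad\rho_u\le r^{-\lambda}\rho_t.
\end{equation}

\emph{Step 3: $t'$ is large.} By Lemma~\ref{centres}, there are $\bc\in C_t$ and $\bc'\in C_u$ with $\bc\ne\bc'$ and $|\bc-\bc'+\bde(1/t-1/u)|\le\rho_t+\rho_u$. Multiplying by $Btu'=But'$, we obtain $\bw\in\Z^m\setminus\{\bzero\}$ with
\begin{equation}\label{bohr}
|\bw+(u'-t')B\bde|\le B\Delta,\qquad\Delta:=t|u'|(\rho_t+\rho_u)\le2r^{-\lambda}|u'|\Psi(\bq).
\end{equation}
Suppose $t'\le r^{-\lambda}$. Then $|(u'-t')B\bde|\le2r^\lambda$, and $B\Delta\ll r^{s/(2m)-3(m+1)\lambda}$ by \eqref{smallpsi} and \eqref{dirichlet}. For small $r$ this contradicts $\bw\ne\bzero$. Hence $t'>r^{-\lambda}$.

If $m\ge2$, then $t'^{-m}\le r^\lambda/t'$. So the remaining pairs with a given $\bb$ contribute $O(r^\lambda w(\bb))$, and \eqref{Jsum} follows from \eqref{wsum}.

\emph{Step 4: the case $m=1$.} Here $J(\bq,\bb)\le2\Psi(\bb)/\Delta$. By \eqref{line}, the pairs with $\Delta>r^{5\lambda}$ contribute $O(r^{c_0s/4-5\lambda})=o(r^\ve)$ to \eqref{Jsum}.

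For the other pairs, $B\Delta\le r^{2\lambda}$. Put $y=|B\bde|\le r^{3\lambda}$. By \eqref{bohr} we have $|u'-t'|y\ge1/2$, so $y>0$. With \eqref{remaining} we get
\[
t'\ge\frac{r^\lambda}{4y},\qquad\|(u'-t')y\|\le r^{2\lambda}.
\]
Fix $\bb$, $\bv$ and $g$, and hence $u'$. An interval of length $1/y$ contains $O(r^{2\lambda}/y)$ such integers $t'$. Therefore
\[
\sum\frac1{t'}\ll\frac{r^{2\lambda}}y\big(yr^{-\lambda}+y\log(1/r)\big)\ll r^\lambda .
\]
Again the pairs with a given $\bb$ contribute $O(r^\lambda w(\bb))$. This proves \eqref{Jsum} and \eqref{key1}, and with them Proposition~\ref{p1} when $m\ge2$ or (a) holds.

\subsection{The monotonic one-dimensional case}\label{ss:mono}
Assume (b). Then $1\le\tau=\tau_\psi<\infty$, and $h\psi(h)\to0$ as $h\to\infty$. Fix $\ve<1/4$ with $\alpha(1+\tau+\ve)<1$. Let $f=\Av_qh_q$, with $\kappa=1-\eta$ in \eqref{hq}, and let $M\to\infty$ through regular scales. For $\xi\ne0$ only the primes $q\mid\xi$ contribute to $\widehat f(\xi)$, so
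\[
|\widehat f(\xi)|\ll\frac{\log M\,\log(2|\xi|)}M\big(1+M^{-1-\tau-\ve}|\xi|\big)^{-1}.
\]
Hence $[f-1]_\alpha\to0$.

Fix a large $L$. Consider the $b$ with $|b|>T$ that are multiples of $q$, or satisfy $|b|\le M/L$, or satisfy $|b|\ge LM$. By Lemma~\ref{multiples}, their dangerous sets have total $h_q$-mass $O(\sum_{|b|>T}\psi(|b|)+L^{-1/2})$.

For the other $b$, the right side of the inequality in \eqref{meet} is $o(1)$. If $\theta$ is irrational, equidistribution of $(k\theta)$ leaves only $o(M)$ values of $b$, each contributing $O(\psi(|b|)+1/M)$. If $\theta=a/B$ is rational, then \eqref{meet} forces $l+k\theta=0$, and so $q\mid Bp+a$. Then only one of the $q$ intervals of $E(q)$ is affected. In both cases these $b$ contribute $o(1)$. Letting $L\to\infty$ completes the proof of Proposition~\ref{p1}.

\section{Auxiliary estimates for Theorem \ref{t2}}\label{s:aux2}

Let $\psi$ be as in Theorem~\ref{t2}, with $\tau=\tau_\psi<\infty$. Put $\gamma=n$ if $mn>1$, and $\gamma=1-1/\tau$ if $mn=1$. Fix $0<\alpha<\gamma/(1+\tau)$, then a sufficiently small $\ve>0$, and set
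\[
\omega=1+\tau+4\ve,\qquad\beta=m(\tau-\ve)-n>0.
\]
Replacing $\psi(h)$ by $\max\{\psi(h),(2h)^{-\tau-\ve}\}$ preserves \eqref{reg} and enlarges the dangerous sets. It does not change $\psi$ on $[M/2,M]$ for regular $M$, and all our approximations will come from such ranges. So, keeping the number $\tau$ and the regular scales of the original function, we may assume
\[
(2h)^{-\tau-\ve}\le\psi(h)\le h^{-\tau+\ve}\qquad(h>T)
\]
for some large $T$. In particular, $\sum_{|\bb|>S}\psi(|\bb|)^m\ll S^{-\beta}$.

\subsection{Periodic bump functions}
Let $\kappa_j=1/(j+2)$ and $M_0=T$. By Lemma~\ref{multiples}(1) and (2), we can choose regular scales $M_j\ge2M_{j-1}$, $j\ge1$, so that the functions \eqref{hq} with $\kappa=\kappa_j$ satisfy
\begin{equation}\label{half}
\int_{D_{1-\kappa_j}(\bq)\cup D_{1-\kappa_j}(-\bq)}h_\bq+\sum_{|u|\ge2}\int_{E(u\bq)}h_\bq\le\frac12\qquad(\bq\in\cp_{M_j}).
\end{equation}

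Fix integers $K\ge\omega(mn+m+n)/\ve$ and $K'\ge K+nK/\ve$. For $M_{j-1}<|\bb|\le M_j$, let $\vartheta_\bb$ be a smooth function of $A\bb$ with values in $[0,1]$, equal to $1$ on $D_{1-2\kappa_j}(\bb)$ and to $0$ outside $D_{1-\kappa_j}(\bb)$. Since $\kappa_j^{-1}\ll\log|\bb|$, it can be chosen so that its derivatives in $A$ of order $i\le K$ are $O(|\bb|^{(\omega-2\ve)i})$. Define
\[
\chi_\bb=\vartheta_\bb^{K'},\qquad F=\prod_{|\bb|>T}(1-\chi_\bb).
\]
We take $T$ so large that $\int F\ge1/2$. A \emph{subproduct} $G$ is the product of any subfamily of the factors of $F$. We write $G^{\le S}$ for the product of the factors of $G$ with $|\bb|\le S$.

For $\bq\in\cp_{M_j}$, write $F=\Pi_\bq F_\bq$, where $\Pi_\bq$ collects the factors with $\bb\in\Z\bq$. By \eqref{half}, $c_\bq=(\int h_\bq\Pi_\bq)^{-1}$ lies in $[1,2]$. Put
\[
H_\bq=c_\bq h_\bq\Pi_\bq,\qquad f_j=\Av_\bq\,c_\bq h_\bq .
\]
Then $H_\bq$ is a function of $A\bq$ with integral $1$, the function $f_j$ is smooth, and $Ff_j=\Av_\bq H_\bq F_\bq$.

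\begin{lemma}\label{local}
For every subproduct $G$, all $S\ge1$ and all $R\ge S^\omega$,
\[
\sum_{|\zeta|\ge R}|\widehat{G^{\le S}}(\zeta)|\ll R^{-m-n}.
\]
The same bound holds for $h_\bq$ in place of $G^{\le S}$ if $\bq\in\cp_{M_j}$ and $R\ge M_j^\omega$.
\end{lemma}

\begin{proof}
Let $\partial$ be the derivative in one entry of $A$. For $1\le i\le K$ and $|\bb|\le S$,
\[
|\partial^i\chi_\bb|\ll S^{(\omega-2\ve)i}\vartheta_\bb^{K'-K}\le S^{(\omega-2\ve)i}(S^\ve\chi_\bb+S^{-n}),
\]
as one sees by distinguishing whether $\vartheta_\bb^K\ge S^{-\ve}$. Let $\Sigma$ be the sum of the $\chi_\bb$ occurring in $G^{\le S}$. A product of all but at most $K$ of its factors is at most $e^{K-\Sigma}$. By Leibniz's rule,
\[
|\partial^KG^{\le S}|\ll S^{(\omega-2\ve)K}(1+S^\ve\Sigma)^Ke^{-\Sigma}\ll S^{(\omega-\ve)K}.
\]
Integration by parts gives $|\widehat{G^{\le S}}(\zeta)|\ll|\zeta|^{-K\ve/\omega}$ for $|\zeta|\ge S^\omega$, and we sum over $\zeta$. For $h_\bq$, use $\|\partial^Kh_\bq\|_1\ll M_j^{(\omega-\ve)K}$ in the same way.
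\end{proof}

\subsection{Decay away from a rational subspace}

\begin{lemma}\label{subspace}
Let $V\subset\R^n$ be a rational subspace of codimension $d\ge1$, and assume $d=1$ or $\beta\ge1$. Let $h$ be an integrable function of $(A\bv)_{\bv\in V\cap\Z^n}$, and let $G$ be a subproduct. Then for every $\xi\in\Z^{m\times n}$ and every row $\bx$ of $\xi$,
\[
|\widehat{hG}(\xi)|\ll\|h\|_1\big(1+\dist(\bx,V)\big)^{-(\beta+d-1)/\omega},
\]
uniformly in $V$, $h$ and $G$.
\end{lemma}

\begin{proof}
We use induction on $d$. Absorb into $h$ the factors of $G$ with $\bb\in V$; this does not increase $\|h\|_1$. We may assume $R=\dist(\bx,V)\ge1$, and we put $S=R^{1/\omega}$. List the factors of $G$ in order of non-decreasing $|\bb|$, and let $G_{<\bb}$ be the product of those preceding $\bb$. Telescoping gives Buchstab's identity
\begin{equation}\label{buchstab}
G=G^{\le S}-\sum_{|\bb|>S}\chi_\bb G_{<\bb},
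\end{equation}
where $\bb$ runs over the indices of $G$.

All rows of a frequency of $h$ lie in $V$. So $|\widehat{hG^{\le S}}(\xi)|\ll\|h\|_1R^{-m-n}$ by Lemma~\ref{local}, which is acceptable since $\beta+d-1\le m\omega$. By independence, $\|h\chi_\bb\|_1\ll\|h\|_1|\bb|^{-n-\beta}$. Summing over $|\bb|>S$ settles the case $d=1$.

Let $d\ge2$. Apply the induction hypothesis to $V+\R\bb$, $h\chi_\bb$ and $G_{<\bb}$. Since $\beta+d-2\ge d-1$, the sum in \eqref{buchstab} contributes
\begin{equation}\label{indsum}
\ll\|h\|_1\sum_{|\bb|>S}|\bb|^{-n-\beta}\big(1+\dist(\bx,V+\R\bb)\big)^{-(d-1)/\omega}.
\end{equation}
Compute in two ways the area spanned by the projections of $\bx$ and $\bb$ to $V^\perp$. This gives
\begin{equation}\label{exchange}
\dist(\bx,V+\R\bb)\gg\dist(\bx,V)\,\frac{\dist(\bb,V+\R\bx)}{|\bb|}.
\end{equation}
The subspace $V+\R\bx$ has codimension $d-1$. By a volume comparison, for $y\ge1$ there are $O(Q^n(y/Q)^{d-1})$ vectors $|\bb|\le2Q$ within distance $y$ of it. So the block $Q<|\bb|\le2Q$ of the sum in \eqref{indsum}, with $Q\ge S$, is
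\[
\ll Q^{-\beta}\Big(Q^{1-d}+\sum_{\substack{1\le y\ll Q\\ y\text{ dyadic}}}\Big(\frac yQ\Big)^{d-1}\Big(\frac{Ry}Q\Big)^{-(d-1)/\omega}\Big)\ll Q^{-\beta}S^{1-d}.
\]
Summing over $Q=S,2S,4S,\dots$ gives $O(S^{-(\beta+d-1)})$, as required.
\end{proof}

Under our hypotheses, $\beta\ge1$ whenever $mn>1$. Taking $V=\{\bzero\}$, we find that in all cases every subproduct satisfies
\begin{equation}\label{Gdecay}
|\widehat G(\xi)|\ll(1+|\xi|)^{-(\beta+n-1)/\omega}.
\end{equation}

\subsection{Key estimates}

\begin{proposition}\label{p2}
We have $[F]_\alpha<\infty$, and $[F(f_j-1)]_\alpha\to0$ as $j\to\infty$.
\end{proposition}

The first claim follows from \eqref{Gdecay}. For the second, write $M=M_j$ and $f=f_j$, fix $\xi$, and put
\[
X=|\xi|,\qquad Y=(X/4)^{1/\omega},\qquad Z=\max\{M,Y\}.
\]
We write $a\lesssim b$ if $a\ll Z^{C\ve}b$, with $C$ depending only on $m,n,\tau$. In particular $\kappa_j^{-1}\lesssim1$.

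\begin{proof}[Proof for $n\ge2$]
\emph{Small frequencies.} Let $X\le M^{1/(2n)}$ and $S=(M/4)^{1/\omega}$. By independence, $H_\bq F_\bq-F$ differs from $(H_\bq-1)F^{\le S}$ by $O(S^{-\beta})$ in $L^1$. All frequencies of $H_\bq-1$ have norm greater than $M/2$. So Lemma~\ref{local} gives $|\widehat{F(f-1)}(\xi)|\ll M^{-1/\omega}$. This suffices, because $(1+X)^\alpha\ll M^{1/(2+2\tau)}$.

Now let $X>M^{1/(2n)}$. Then $Z\ll X^{2n}$, and $|\widehat F(\xi)|\ll Y^{-n}$ by \eqref{Gdecay}. As $\ve$ is small, it is enough to prove
\begin{equation}\label{goal}
\Av_\bq|\widehat{h_\bq F}(\xi)|\lesssim Y^{-n}.
\end{equation}
Let $\nu=\min\{(\beta+n-2)/\omega,\ n-1\}$. The hypotheses $m\tau\ge n+2$ and $(n-1)\tau\ge1$ give $\omega\nu\ge n-m\ve$, so $X^{-\nu}\lesssim Y^{-n}$. Choose a row $\bx$ of $\xi$ with $|\bx|=X$. Call $\bq\in\cp_M$ \emph{special} if $\dist(\bx,\R\bq)\le XM^{-n/(n-1)}$.

\emph{Non-special vectors.} By \eqref{sep}, the angles between the lines $\R\bq$ are $\gg M^{-n/(n-1)}$. Hence
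\[
\#\{\bq\in\cp_M:\dist(\bx,\R\bq)\le R\}\ll1+M^n(R/X)^{n-1}.
\]
By Lemma~\ref{subspace} with $V=\R\bq$, the non-special $\bq$ contribute to \eqref{goal}
\[
\ll\log M\sum_R(R/X)^{n-1}R^{-\nu}\ll X^{-\nu}(\log M)^2\lesssim Y^{-n},
\]
where $R$ runs over dyadic values with $XM^{-n/(n-1)}\le R\ll X$.

\emph{Special vectors.} There are $O(1)$ of these, each of weight $\lesssim M^{-n}$. So \eqref{goal} holds if $Y\le M$. For $Y>M$ we must show that a special $\bq$ satisfies
\begin{equation}\label{special}
|\widehat{h_\bq F}(\xi)|\lesssim(M/Y)^n.
\end{equation}
Expand $h_\bq$ in its Fourier series. We have $\sum_\zeta|\widehat{h_\bq}(\zeta)|\ll(\kappa_j\psi(M))^{-m}\lesssim M^{n+\beta}$, and the terms with $|\zeta|\ge X/2$ are negligible by Lemma~\ref{local}. Since $\beta\ge1$, \eqref{special} will follow from
\begin{equation}\label{sharper}
|\widehat F(\xi')|\lesssim Y^{1-n-\beta}M^{-1}\qquad\text{for }\xi'=\xi-\bk\bq^\top,\ \ |\bk\bq^\top|<X/2.
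\end{equation}

The row $\bx'$ of $\xi'$ corresponding to $\bx$ has norm between $X/2$ and $2X$, and the lines $\R\bx'$ and $\R\bq$ make an angle $O(M^{-n/(n-1)})$. Apply \eqref{buchstab} to $F$ with $S=Y$, and then Lemmas~\ref{local} and~\ref{subspace}, the latter with $V=\R\bb$. We get
\begin{equation}\label{bsum}
|\widehat F(\xi')|\ll X^{-m-n}+\sum_{|\bb|>Y}|\bb|^{-n-\beta}\big(1+\dist(\bx',\R\bb)\big)^{-\nu}.
\end{equation}
Put $y_0=M^{-1/(n-1)}$. We claim that
\begin{equation}\label{tube}
\#\{|\bb|\le2Q:\dist(\bb,\R\bx')\le y\}\ll Qy^{n-1}\qquad(Q\ge M,\ y\ge y_0).
\end{equation}
For $y\ge1$ this is a volume comparison. For $y<1$, cut the tube into $O(Q/M)$ pieces of length $M$. Each piece lies within $O(y)$ of a segment parallel to $\bq$. By \eqref{sep}, distinct lines $\bb+\R\bq$ with $\bb\in\Z^n$ are $\gg y_0$ apart. So a piece meets $O((y/y_0)^{n-1})=O(My^{n-1})$ of them, and it contains $O(1)$ lattice points of each. This proves \eqref{tube}.

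By \eqref{tube} and \eqref{exchange} with $V=\{\bzero\}$, the block $Q<|\bb|\le2Q$ in \eqref{bsum} is
\[
\ll Q^{-n-\beta}\Big(\frac QM+\sum_{\substack{y_0\le y\ll Q\\ y\text{ dyadic}}}Qy^{n-1}\Big(\frac{Xy}Q\Big)^{-\nu}\Big)\ll\frac{Q^{1-n-\beta}}M+Q^{-\beta}X^{-\nu}\log Q.
\]
Summing over $Q=Y,2Y,\dots$ and using $X^{-\nu}\lesssim Y^{-n}$ and $Y>M$, we obtain \eqref{sharper}.
\end{proof}

\begin{proof}[Proof for $n=1$]
Since $1+X\ll Z^\omega$ and $Z\ge M$, it suffices to show that $|\widehat{F(f-1)}(\xi)|\lesssim Z^{-\gamma}$. Define
\[
g_q=H_q-1\quad\text{if }Y\le M,\qquad g_q=H_q-c_qh_q\Pi_q^{\le Y}\quad\text{if }Y>M.
\]
The spectrum of $g_q$ lies in $q\Z^m$, and $\widehat{g_q}(0)=0$ if $Y\le M$. Note that $m(1+\tau-\ve)=m+\beta+1$. So Lemma~\ref{multiples}(2) and (3) give
\begin{gather}
\Lambda:=\max_q\|g_q\|_1\lesssim(M/Z)^{m+\beta}+M^{-1}Z^{-\beta},\label{Lambda}\\
\sum_{|b|>S,\ q\nmid b}\int_{E(b)}h_q\lesssim S^{-\beta}+M^{1-m}(M/S)^{m+\beta}\qquad(S\ge M).\label{tail}
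\end{gather}
For $1\le S\le Z$ we also have
\begin{equation}\label{split}
|\widehat{F(f-1)}(\xi)|\ll S^{-\beta}+\Av_q\big\|h_q(F_q-F_q^{\le S})\big\|_1+\big|\Av_q\widehat{g_qF_q^{\le S}}(\xi)\big|.
\end{equation}
To see this, it is enough to check that $(H_q-g_q)F_q^{\le S}-F$ has $\xi$-th coefficient $O(S^{-\beta})$. If $Y\le M$, its $L^1$ norm is $O(S^{-\beta})$. If $Y>M$, use \eqref{Gdecay} for $F$, and Lemma~\ref{local} with $R=X/2$ for both $h_q$ and $\Pi_q^{\le Y}F_q^{\le S}$.

\medskip\noindent\textbf{Case 1: $m\ge2$.} The hypothesis $(m-1)\tau\ge2$ gives $\beta\ge1$ and $\beta/\omega\ge1-O(\ve)$. Take $S=Z$ in \eqref{split}. The first two terms are $\lesssim1/Z$, by \eqref{tail}.

Let $S_0=(M/4)^{1/\omega}$ and $G=F^{\le S_0}$. The function $g_q$ is invariant under $q^{-1}\Z^m$, so Lemma~\ref{overlap}(1) and \eqref{Lambda} give
\[
\|g_q(F_q^{\le Z}-G)\|_1\ll\Lambda\min\{1,\ S_0^{-\beta}+ZM^{-2}\}\lesssim1/Z.
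\]
By Lemma~\ref{local} and \eqref{Gdecay},
\[
|\Av_q\widehat{g_qG}(\xi)|\lesssim\frac\Lambda M\Big(1+\sum_{|\zeta|<M/4,\ \zeta\ne\xi}\frac{\#\{q\in\cp_M:q\mid\xi-\zeta\}}{1+|\zeta|}\Big).
\]
We count the pairs $(\zeta,q)$ in this sum with $|\zeta|\le R$, where $R\ge1$. There are $O(R)$ choices of an index $i$ and a value $\zeta_i\ne\xi_i$. Then there are $O(\log Z)$ primes $q\mid\xi_i-\zeta_i$, and $q$ determines $\zeta$ because $|\zeta|<q/2$. So the sum is $\lesssim1$. Since $\Lambda/M\lesssim1/Z$, this case is complete.

\medskip\noindent\textbf{Case 2: $m=1$.} Now $\beta=\tau-1-\ve$, $\gamma\le\tau-1$ and $\tau-\gamma>1$. If $Z\ge M^{\tau/(\tau-\gamma)}$, take $S=Z$. By \eqref{Lambda} and \eqref{tail}, each term in \eqref{split} is then $\lesssim Z^{1-\tau}+(M/Z)^\tau\ll Z^{-\gamma}$.

Otherwise take $S=Z^{1/\tau}$. Then $S^{-\beta}\lesssim Z^{-\gamma}$, $1/M\le Z^{-\gamma}$, and $S<M/2$ for large $M$. In particular, $G=F_q^{\le S}$ does not depend on $q$. Comparing $G$ with $G^{\le R^{1/\omega}}$ and using Parseval's identity and Lemma~\ref{local}, we find $\sum_{|\zeta|\ge R}|\widehat G(\zeta)|^2\ll R^{-\beta/\omega}$ for $R\ge1$. Apply the Cauchy--Schwarz inequality on dyadic ranges below $S^\omega$, and Lemma~\ref{local} above it. This gives
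\[
\sum_\zeta|\widehat G(\zeta)|\ll S^{(\omega-\beta)/2}\lesssim S.
\]
For $|\zeta|<Z^\omega$, counting prime divisors gives $|\Av_q\widehat{g_q}(\xi-\zeta)|\lesssim\Lambda/M$. Larger $\zeta$ are negligible by Lemma~\ref{local}. So, by \eqref{Lambda}, the last term of \eqref{split} is
\[
\lesssim\Lambda S/M\lesssim S/Z+Z^{-\beta}\lesssim Z^{-\gamma}.
\]

It remains to bound the middle term of \eqref{split}. The $b$ with $|b|>M^3$ are handled by \eqref{tail}. So it suffices to show, for each power of two $Q\le M^3$, that
\begin{equation}\label{block}
\Av_q\int_{\Omega_q}h_q\lesssim Q\psi(Q)+\frac1M,\qquad\Omega_q=\bigcup_{Q<|b|\le2Q,\ q\nmid b}E(b).
\end{equation}
Write $\rho_h=\psi(h)/h$. Each intersection of an interval of $E(q)$ with an interval of $\Omega_q$ gives a point $(k,l)$ as in \eqref{meet}. By \eqref{reg}, this point lies in the parallelogram
\[
|k|\le2Q+M,\qquad|l+k\theta|\le\Delta,\qquad\text{where }\Delta\ll QM(\rho_M+\rho_Q).
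\]
A symmetric convex set in the plane either has all its lattice points on a line through the origin, or contains at most a constant times its area of them.

In the first case, the conditions $q\nmid k$ and $l\equiv kp\pmod q$ determine $p$ modulo $q$. Hence $\int_{\Omega_q}h_q\le1/q$.

In the second case there are $O((Q+M)\Delta)$ points $(k,l)$. For each of them there are $O(\min\{Q,M\})$ possible $q$, and $(k,l,q)$ determines the two intervals modulo $1$. Their intersection has $h_q$-mass $\lesssim M^{-1}\min\{1,\rho_Q/\rho_M\}$. So the left side of \eqref{block} is
\[
\lesssim M^{-2}\cdot QM\Delta\cdot\min\{1,\rho_Q/\rho_M\}\ll Q^2\rho_Q=Q\psi(Q).
\]
This proves \eqref{block} and the proposition.
\end{proof}

\section{Construction of the measures}\label{s:con}

By Lemma~\ref{upper}, only the lower bounds remain, and we may assume $s_\Psi>0$ and $\tau_\psi<\infty$ respectively.

\subsection{A stability estimate}
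For a smooth function $P$, the inequality $1+|\xi|\le(1+|\zeta|)(1+|\xi-\zeta|)$ gives, as in \cite[Lemma 4.1]{HLWF},
\begin{equation}\label{stab}
[Pg]_\alpha\le[g]_\alpha\sum_\zeta(1+|\zeta|)^\alpha|\widehat P(\zeta)|.
\end{equation}
Recall also that positive measures on a torus converge weakly as soon as all their Fourier coefficients converge.

\subsection{Proof of Theorem \ref{t1}}
We follow \cite[Section 4]{HLWF}. Fix $0<\alpha<s_\Psi$, and put $\eta_j=1-1/(j+2)$, $P_0=1$ and $T_0=0$. We construct integers $T_j>T_{j-1}$ and functions $P_j=P_{j-1}f^{(j)}$, where $f^{(j)}$ is one of the densities $f_i$, $i\ge j$, given by Proposition~\ref{p1} with $\eta=\eta_j$. Writing $\mathcal B_l=\bigcup_{T_l<|\bb|\le T_{l+1}}D_{\eta_l}(\bb)$, we require
\[
[P_j-P_{j-1}]_\alpha<2^{-j-1},\qquad\int_{U_{\eta_j}(T_j)}P_j<2^{-j},\qquad\int_{\mathcal B_l}P_j<2^{-l}\quad(1\le l<j).
\]

Suppose $P_{j-1}$ has been built. It is bounded, so Proposition~\ref{p1}(3) provides $T_j$ for which the second condition holds for all large $i$. The first holds for large $i$ by \eqref{stab} and Proposition~\ref{p1}(2). The third holds with $P_{j-1}$ in place of $P_j$, by the previous step. It persists for large $i$, because $P_{j-1}f_i\to P_{j-1}$ weakly and each $\mathcal B_l$ has boundary of Lebesgue measure zero.

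The measures $P_j\,\mathrm dA$ converge weakly to a measure $\mu$ of mass at least $1/2$ with $[\mu]_\alpha<\infty$. By Proposition~\ref{p1}(1), $\supp\mu\subset W_{m,n}(\Psi,\bta)$. The sets $\mathcal B_l$ are open, so $\mu(\mathcal B_l)\le2^{-l}$, and $\mu$-almost every $A$ lies in only finitely many of them. The sets $E(\bb)$ with $\Psi(\bb)=0$ are $\mu$-null, by the proof of Lemma~\ref{upper}. Since $\eta_l\to1$, it follows that $\mu$-almost every $A$ belongs to $\Exact_{m,n}(\Psi,\bta)$. Thus $\fdim\Exact_{m,n}(\Psi,\bta)\ge2\alpha$, and we let $\alpha\to s_\Psi$. \qed

\subsection{Proof of Theorem \ref{t2}}
Use the notation of Section~\ref{s:aux2}. By Proposition~\ref{p2} and \eqref{stab}, we can choose $j_1<j_2<\cdots$ successively so that the smooth functions $P_0=1$ and $P_l=f_{j_1}\cdots f_{j_l}$ satisfy
\[
[FP_l-FP_{l-1}]_\alpha=[P_{l-1}\cdot F(f_{j_l}-1)]_\alpha\le2^{-l-2}.
\]
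The measures $FP_l\,\mathrm dA$ converge weakly to a measure $\mu$ of mass at least $1/4$ with $[\mu]_\alpha<\infty$.

Let $A\in\supp\mu$. For every $l$ we have $A\in\supp f_{j_l}$, so $A\in E(\bq)$ for some $\bq\in\cp_{M_{j_l}}$. Moreover, $F$ vanishes on the open set $D_{1-2\kappa_j}(\bb)$ whenever $M_{j-1}<|\bb|\le M_j$. So for all such $j$ and $\bb$,
\[
\|A\bb-\bta\|\ge(1-2\kappa_j)\psi(|\bb|).
\]
As $\kappa_j\to0$, the compact set $\supp\mu$ is contained in $\Exact_{m,n}(\psi,\bta)$. Hence $\fcdim\Exact_{m,n}(\psi,\bta)\ge2\alpha$. Letting $\alpha\to\gamma/(1+\tau)$ proves both parts. \qed

\end{document}
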